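\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cX{\mathcal{X}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\one{\mathbf{1}}

\title{The renewal problem for totally disconnected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a unimodular locally compact group, not a compact extension of $\RR$ or $\ZZ$, with a transient random walk whose potential kernel does not vanish at infinity. We also classify the compactly generated totally disconnected groups which carry such a walk, among those with no non-discrete simple amenable subquotient. No density or moment condition is imposed on the steps.
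\end{abstract}

\section*{Introduction}

Let $\mu$ be a probability measure on a locally compact group $G$. Suppose that $\mu$ is \textit{adapted} (its support generates a dense subgroup) and \textit{transient} (the potential $U=\sum_{n\geq0}\mu^{*n}$ is finite on compact sets). One says that $\mu$ is of \textit{type I} if
$$
\delta_g*U\to0\quad\textrm{vaguely as $g\to\infty$},
$$
and of \textit{type II} otherwise. A group is of type II if it carries a measure of type II. The \textit{renewal problem} asks for a description of these groups.

The classical Renewal Theorem shows that $\RR$ and $\ZZ$ are of type II. Spitzer \cite{spitzer} treated $\ZZ^d$, and Port and Stone \cite{PS} proved that an Abelian group of type II is a compact extension of $\RR$ or $\ZZ$. Derriennic and Guivarc'h \cite{DG} showed that groups of type II are amenable; see also \cite{GKR}. \'Elie \cite{elie} solved the problem for almost connected groups when $\mu$ is \textit{spread out}, that is, when some convolution power of $\mu$ is not singular. Her new groups of type II are modelled on the affine group of the real line, and none of them is unimodular. In the totally disconnected setting, Brofferio \cite{brofferio} developed renewal theory on the affine group of a tree, for spread out measures subject to moment conditions.

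These results raise two questions. Is every unimodular group of type II a compact extension of $\RR$ or $\ZZ$? And which totally disconnected groups are of type II?

We answer the first question in the negative. In Theorem~\ref{thm:example} we give a symmetric, adapted, transient measure on the isometry group of $\QQ_p$, and a sequence $g_k\to\infty$, such that $\delta_{g_k}*U$ converges to $U$ itself. This group is an increasing union of compact open subgroups. It is therefore unimodular, and has no non-trivial continuous homomorphism to $\RR$.

The example is not compactly generated, and Theorem~\ref{thm:main} explains why. It states that a compactly generated totally disconnected group is of type II if and only if it is an ascending HNN extension of a compact open subgroup. The theorem covers all adapted measures, however singular or heavy tailed. It does involve one hypothesis on the group, which we have not removed. The hypothesis can fail only if $G$ has a subquotient that is non-discrete, compactly generated, topologically simple and amenable, and we know of no such group. It holds for closed subgroups of $GL_n$ over a non-archimedean local field, for closed groups of automorphisms of Bruhat--Tits buildings, and for all elementary groups (Corollary~\ref{cor:buildings}).

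For a singular measure there is no Harnack inequality, and the walk may reach a distant target by one long jump. This is exactly what happens in the example. To exclude it for compactly generated groups we prove a Hardy inequality whose weight is the tail of the step distribution. The size of a step is measured by a confluent function. This generalises the confluents used in trees by Cartwright, Kaimanovich and Woess \cite{CKW}, and comes from the work of Bieri, Neumann and Strebel \cite{BNS} and Brown \cite{brown}.

Section~\ref{sect:walks} collects the potential theory that we need, and Section~\ref{sect:confluents} introduces confluents. The classification is proved in Section~\ref{sect:main}. Section~\ref{sect:applications} contains its application to groups acting on buildings, followed by the unimodular example.

\section{Random walks and potential kernels}\label{sect:walks}

From now on $G$ is a second countable, totally disconnected, locally compact group, and $\mu$ is adapted. We write $C$ for finite constants, which may change from line to line but never depend on the function $f$ or the point $z$ under consideration.

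\subsection{Definitions}

Let $X_n=\xi_1\cdots\xi_n$, where the $\xi_i$ are independent with law $\mu$. Stopping the walk on its first visit to a Borel set $E$ gives the \textit{maximum principle}
\begin{equation}\label{eq:max}
U(E)\leq\sup_{g\in E}U(g^{-1}E).
\end{equation}
Choose a compact open subgroup $K$, and let $\cX=G/K$, with base point $o=K$. Put
$$
v(gK)=U(gK).
$$
By (\ref{eq:max}) we have $v\leq v(o)$, so $\mu$ is transient if and only if $v(o)<\infty$. In that case $\mu$ is of type I if and only if $v$ tends to $0$ at infinity in $\cX$.

For $y\in\cX$ the process $Y_n=X_n^{-1}y$ is a Markov chain on $\cX$. Its transition operator is $Pf=\int gf\,d\mu(g)$, where $(gf)(z)=f(g^{-1}z)$. Its Green function $\cG(y,z)=\sum_nP^n\one_z(y)$ satisfies $\cG(y,z)\leq\cG(z,z)$ and $\cG(y,o)=v(y)$.

\subsection{Energy}

For real $f\in\ell^2(\cX)$ let
$$
\cE(f)=\langle f,f-Pf\rangle=\frac12\int\|gf-f\|^2\,d\mu(g).
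$$

\begin{lemma}\label{lem:energy}
\begin{enumerate}
\item If $z\in\cX$ and $f(z)^2\leq L\,\cE(f)$ for all $f\in\ell^2(\cX)$, then $\cG(z,z)\leq L$.
\item If $\mu$ is transient, then $v$ is the increasing limit of non-negative functions $v_k\in\ell^2(\cX)$ with $\cE(v_k)\leq v(o)$. Moreover
$$
\Gamma=\{g\in G\mid gv-v\in\ell^2(\cX)\}
$$
is a dense subgroup of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $f_k=\sum_{j<k}P^j\one_z$ satisfy $\cE(f_k)=\langle f_k,\one_z-P^k\one_z\rangle\leq f_k(z)$. This proves the first statement, and for $z=o$ it provides the $v_k$. By Fatou's Lemma $\int\|gv-v\|^2d\mu(g)<\infty$. Thus the subgroup $\Gamma$ has full measure, and it is dense because $\mu$ is adapted.
\end{proof}

In particular, for transient $\mu$,
\begin{equation}\label{eq:slow}
v(\gamma y)-v(y)\to0\quad\textrm{as $y\to\infty$, for each $\gamma\in\Gamma$}.
\end{equation}

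Let $\check\mu$ be the image of $\mu$ under inversion, and put $\sigma=\sum_{k\geq1}2^{-k}\bigl((\mu+\check\mu)/2\bigr)^{*k}$. This is a symmetric probability measure with support $G$, and $\mu\leq4\sigma$. The triangle inequality and $\sum_kk^22^{-k}=6$ give
\begin{equation}\label{eq:sigma}
\int\|gf-f\|^2\,d\sigma(g)\leq12\,\cE(f).
\end{equation}
Consequently, for each non-empty open set $O\subseteq G$ and each $f\in\ell^2(\cX)$,
\begin{equation}\label{eq:choose}
\textrm{there is $g\in O$ with}\quad\|gf-f\|^2\leq12\,\cE(f)/\sigma(O).
\end{equation}
The element $g$ depends on $f$. This will be our substitute for a density.

The next lemma is a form of a classical step in the proof of the Renewal Theorem (cf.\ \cite[\S24]{spitzer}). It will supply the hypothesis of the lemma after it.

\begin{lemma}\label{lem:count}
Let $\mu$ be transient, let $\epsilon>0$, and suppose that $v$ tends to $0$ at infinity on a set $A\subseteq\cX$. There is $M$ with the following property. If $E\subseteq\cX$ is finite, $v\geq\epsilon$ on $E$, and $g^{-1}E\subseteq A$ whenever $gK\in E$, then $|E|\leq M$.
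\end{lemma}

\begin{proof}
Let $m$ be the number of points of $A$ where $v>\epsilon/2$. Applying (\ref{eq:max}) to the union of the cosets in $E$ gives $\epsilon|E|\leq m\,v(o)+\epsilon|E|/2$.
\end{proof}

\begin{lemma}\label{lem:elliptic}
Let $N\supseteq K$ be a subgroup of $G$, and let $\Gamma$ be a dense subgroup of $G$. Suppose that there is an integer $M$ such that for each finite $F\subseteq\Gamma\cap N$ some $y\in\cX$ satisfies $|Fy|\leq M$. Then each compact subset of $N$ lies in a compact subgroup.
\end{lemma}

\begin{proof}
Enlarge the subset to a compact symmetric set $W=KWK$ with $K\subseteq W\subseteq N$. Choose a finite symmetric set $S\subseteq\Gamma\cap W$ with $e\in S$ and $W=SK$. Since $KS\subseteq SK$, we have $\langle W\rangle=\langle S\rangle K$. Choose $y$ with $|S^My|\leq M$. Then $S^jy=S^{j+1}y$ for some $j<M$, and so $\langle S\rangle y$ is finite. The stabiliser of $y$ is compact. Hence $\langle S\rangle$ is relatively compact, and the open subgroup $\langle W\rangle$ is compact.
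\end{proof}

\subsection{Open subgroups}

By the theorems of Gromov and Varopoulos (see \cite{VSC,woess}), a group $Q$ with finite generating set $S$ is either virtually $\ZZ^d$ with $d\leq2$, or satisfies the Sobolev inequality
\begin{equation}\label{eq:sobolev}
\|F\|_6^2\leq C\sum_{s\in S}\|sF-F\|_2^2\qquad\textrm{for all $F\in\ell^2(Q)$}.
\end{equation}
We say that $Q$ is \textit{small}, of \textit{rank} $d$, in the first case.

\begin{lemma}\label{lem:large}
Let $\mu$ be transient, and let $H\supseteq K$ be a compactly generated subgroup. If $H$ is non-amenable, or has a discrete quotient which is not small, then $v$ tends to $0$ at infinity on $H/K$.
\end{lemma}

\begin{proof}
Suppose that $H$ is non-amenable. The normalised restriction of $\sigma$ to $H$ is symmetric with full support, and so it acts on $L^2(H)$ with norm less than $1$ \cite{DG}. By (\ref{eq:sigma}) we get $\|f\one_{H/K}\|^2\leq C\cE(f)$. Taking $f=v_k$ shows that $v\in\ell^2(H/K)$.

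Now let $Q$ be a discrete quotient satisfying (\ref{eq:sobolev}). The conclusion does not depend on the choice of $K\subseteq H$, so assume that $K$ maps trivially to $Q$. Given $f$, let $F(q)$ be the $\ell^2$ norm of $f$ on the fibre of $H/K\to Q$ over $q$. If $g\in H$ maps to $s$ then $\|sF-F\|\leq\|gf-f\|$. Thus (\ref{eq:choose}) gives $\|f\one_{H/K}\|_6^2\leq\|F\|_6^2\leq C\cE(f)$, and $v\in\ell^6(H/K)$.
\end{proof}

\begin{lemma}\label{lem:star}
Let $H$ be a compactly generated group all of whose discrete quotients are small, and let $d$ be the largest of their ranks. There is a unique open normal subgroup $H^*$ such that $H/H^*$ has rank $d$ and has no non-trivial finite normal subgroup.
\end{lemma}

\begin{proof}
For existence, divide a quotient of rank $d$ by its largest finite normal subgroup. If $L$ and $L'$ both qualify, then $H/(L\cap L')$ has rank $d$. So $L/(L\cap L')$ is finite. It embeds as a normal subgroup of $H/L'$, whence $L\subseteq L'$. By symmetry $L=L'$.
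\end{proof}

\begin{lemma}\label{lem:induce}
Let $G_1$ be an open normal subgroup of finite index, and let $\mu_1$ be the law of $X_n$ at its first return to $G_1$. Then $\mu_1$ is adapted on $G_1$, and its potential is $U|_{G_1}$. If $\mu$ is of type II, then so is $\mu_1$.
\end{lemma}

\begin{proof}
The statement on potentials follows from the strong Markov property. Let $\Sigma$ be the monoid generated by the support of $\mu$. It meets every coset of $G_1$, and $\Sigma\cap G_1$ lies in the support of $U|_{G_1}$. By Schreier's Lemma, the dense subgroup $\langle\Sigma\rangle\cap G_1$ of $G_1$ is generated by elements $xy^{-1}$ with $x,y\in\Sigma$. Choosing $w\in\Sigma$ with $yw\in G_1$, we have $xy^{-1}=(xw)(yw)^{-1}$ with $xw,yw\in\Sigma\cap G_1$. So $\mu_1$ is adapted.

Take $K\subseteq G_1$, and suppose that $U(g_nK)\geq\epsilon$, where $g_n\to\infty$ within one coset of $G_1$. There are $k\geq0$ and a compact subset $W$ of the inverse coset with $\mu^{*k}(W)>0$. Then $g_nKW\subseteq G_1$ and $U(g_nKW)\geq\epsilon\,\mu^{*k}(W)$, so $\mu_1$ is of type II.
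\end{proof}

\section{Heights and confluents}\label{sect:confluents}

In this section $G$ is compactly generated, and $\chi:G\to\ZZ^d$ is a continuous surjective homomorphism with $d\geq1$. Its kernel $N$ contains $K$. We attach an ultrametric structure on $G$ to each direction in $\RR^d$.

\subsection{The confluent function}

Fix a compact symmetric generating set $\Omega=K\Omega K\supseteq K$ such that $\chi(\Omega)$ contains the standard basis. A \textit{path} is a finite sequence $(x_i)$ in $G$ with $x_{i+1}\in x_i\Omega$.

\begin{defn}
Let $u\in\RR^d$ be a unit vector. The \textit{height} of $g\in G$ is $b(g)=\langle u,\chi(g)\rangle$. The \textit{confluent} $\rho(x,y)$ is the infimum of $\max_ib(x_i)$ over all paths from $x$ to $y$. We write
$$
c(g)=\rho(e,g)\qquad\textrm{and}\qquad D(g)=c(g)-b(g).
$$
\end{defn}

For a group fixing an end of a tree, one should think of $c(g)$ as the height at which the rays from $o$ and $go$ to that end merge. Then $D(g)$ is the distance from $go$ to the first of these rays.

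The function $\rho$ is symmetric, depends only on $xK$ and $yK$, and satisfies
$$
\rho(gx,gy)=b(g)+\rho(x,y),\qquad\rho(x,z)\leq\max\{\rho(x,y),\rho(y,z)\}.
$$
Thus $b$, $c$ and $D$ are functions on $\cX$. Also $c(g^{-1})=D(g)$ and $c(gh)\leq\max\{c(g),b(g)+c(h)\}$. For $g\in G$ and $z\in\cX$ the ultrametric inequality gives
\begin{equation}\label{eq:ultra}
c(g^{-1}z)\leq\max\{c(g),c(z)\}-b(g),\quad\textrm{with equality if $c(g)\neq c(z)$}.
\end{equation}
In particular,
\begin{equation}\label{eq:depth}
D(g^{-1}z)\geq D(z)\quad\textrm{unless $c(g)=c(z)$}.
\end{equation}

\subsection{Branching directions}

We call $u$ a \textit{branching direction} if $c$ is unbounded on $N$. For discrete groups the following is due to Bieri, Neumann and Strebel \cite{BNS}. We include the standard argument, adjusted to our setting.

\begin{lemma}\label{lem:BNS}
If there is no branching direction, then $N$ is compactly generated.
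\end{lemma}

\begin{proof}
Fix $u$. Each $g\in G$ is joined to $N$ by a path whose image under $\chi$ stays within distance $d$ of the segment from $\chi(g)$ to $0$. As $c$ is bounded on $N$, we get $c(g)\leq\max\{0,b(g)\}+C$. Hence $\rho(x,y)\leq\max\{b(x),b(y)\}+C$.

Choose $t\in\Omega$ with $b(t)<0$. For a large enough $k$, and every $s\in\Omega$, there is then a path $\pi_s$ from $t^k$ to $st^k$ on which $b<0$. Since $\Omega t^k$ meets finitely many cosets $gK$, we can arrange that $\chi$ takes finitely many values on the union of these paths. Let $\Pi$ consist of these values and of $\chi(t),\ldots,\chi(t^k)$. Then $\langle u',w\rangle<0$ for all $w\in\Pi$ and all $u'$ near $u$. By compactness of the unit sphere there are $\delta,L>0$ such that, for every $u$, the data can be chosen with $\langle u,w\rangle\leq-\delta$ and $|w|\leq L$ for all $w\in\Pi$.

Consider a path between two points of $N$. Let $x$ be a vertex at which $r=|\chi(x)|$ is maximal. Suppose that $r>0$, and let $xs$ and $xs'$ be the neighbours of $x$. Using the data for $u=\chi(x)/r$, replace $x$ by the following detour: go through $xst,\ldots,xst^k$, follow $x\pi_s$ backwards and then $x\pi_{s'}$, and return through $xs't^k,\ldots,xs't$. Each new vertex has image $a+w$, where $a\in\{\chi(x),\chi(xs),\chi(xs')\}$ and $w\in\Pi$. We have $|a+w|^2\leq r^2-2\delta r+C$, which is less than $r^2$ once $r$ exceeds some constant $r_0$.

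Since $|\chi|^2$ is integer valued, finitely many replacements give a path on which $|\chi|\leq r_0$. Let $T\ni e$ be a finite set of representatives for these values of $\chi$. Then the compact set $N\cap T\Omega T^{-1}$ generates $N$.
\end{proof}

\section{Compactly generated groups of type II}\label{sect:main}

\begin{defn}
The group $G$ is \textit{ascending} if it has a compact open subgroup $B$ and an element $t$ of infinite order such that
$$
t^{-1}Bt\subseteq B\qquad\textrm{and}\qquad G=\Bigl(\,\bigcup_{k\geq0}t^kBt^{-k}\Bigr)\rtimes\langle t\rangle.
$$
\end{defn}

Such a group acts properly and vertex transitively on a homogeneous tree, fixing an end. It is unimodular precisely when $t^{-1}Bt=B$, in which case it is a compact extension of $\ZZ$. Our hypothesis on $G$ is the following.
\begin{itemize}
\item[$(*)$] Every open normal subgroup of $G$ which is amenable, compactly generated and non-compact has an infinite discrete quotient.
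\end{itemize}

\begin{thm}\label{thm:main}
Let $G$ be a compactly generated, second countable, totally disconnected, locally compact group satisfying $(*)$. The following are equivalent.
\begin{enumerate}
\item[\rm(1)] $G$ is ascending.
\item[\rm(2)] $G$ carries an adapted transient probability measure of type II.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(1)}\,$\Rightarrow$\,{\rm(2)}]
Let $\mu$ be the law of $\beta t$, where $\beta$ is uniform on $B$. It is adapted. Since $Bt\subseteq tB$, we have $X_n\in t^nB$ for all $n$. So $\mu$ is transient, and $U(t^nB)=1$ for all $n\geq0$.
\end{proof}

The converse rests on Proposition~\ref{prop:depth} below. Until the end of its proof, $\mu$ is transient, and $u$ is a branching direction for some $\chi$ as in Section~\ref{sect:confluents}. Fix $t_0\in G$ with $\ell=b(t_0)>0$, and put
$$
R_0=c(t_0)\qquad\textrm{and}\qquad A_R=\{z\in\cX\mid c(z)\leq R\}.
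$$
For $t\in t_0K$ and $i\geq0$ we have $c(t^i)\leq R_0+i\ell$ and $c(t^{-i})\leq R_0$. So (\ref{eq:ultra}) gives
\begin{equation}\label{eq:line}
\begin{aligned}
c(t^{-i}z)&\leq\max\{R_0,c(z)\},\\
c(t^{-i}z)&=c(z)-i\ell&&\textrm{if $c(z)>R_0+i\ell$},\\
c(t^{i}z)&=c(z)+i\ell&&\textrm{if $c(z)>R_0$}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:shadow}
For each $R\geq R_0$ there is $C$ such that $\|f\one_{A_R}\|^2\leq C\cE(f)$ for all $f\in\ell^2(\cX)$. In particular $v\in\ell^2(A_R)$.
\end{lemma}

\begin{proof}
Write $A=A_R$. Choose $a\in N$ with $c(a)>R$, and then $k\geq0$ with $c(a)-k\ell\leq R$. By (\ref{eq:choose}) there are $s_0\in t_0^{-k}K$ and $s_1\in t_0^{-k}aK$ with $\|s_if-f\|^2\leq C\cE(f)$. Since $c(s_i)\leq R$ and $b(s_i)=-k\ell$, we have $s_iA\subseteq A$. For $z\in A$,
$$
\rho(s_i,s_iz)\leq R-k\ell<c(a)-k\ell=\rho(s_0,s_1),
$$
so $s_0A$ and $s_1A$ are disjoint. Therefore $\|f\one_{s_iA}\|\leq\|f\one_A\|/\sqrt2$ for some $i$, and
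$$
\|f\one_A\|=\|(s_if)\one_{s_iA}\|\leq\|f\one_A\|/\sqrt2+\|s_if-f\|.
$$
This proves the inequality. For the last statement take $f=v_k$.
\end{proof}

Define two weights on $\cX$ by
$$
\kappa(z)=\sigma\{g\mid c(g)\geq c(z)\}\qquad\textrm{and}\qquad\theta(z)=\sigma\{g\mid c(g)=c(z)\}.
$$
By (\ref{eq:depth}), a step of the chain $(Y_n)$ from $z$ lowers $D$ with probability at most $4\theta(z)$. The following Hardy inequality will limit the number of such steps.

\begin{lemma}\label{lem:hardy}
We have $\sum_{\cX}\kappa f^2\leq C\cE(f)$ for all $f\in\ell^2(\cX)$. In particular $\sum_\cX\kappa v^2<\infty$.
\end{lemma}

\begin{proof}
For all $g$ and $z$,
\begin{equation}\label{eq:square}
f(z)^2\leq2f(g^{-1}z)^2+2(gf-f)(z)^2.
\end{equation}
If $c(g)>c(z)$ then $c(g^{-1}z)=c(g^{-1})$ by (\ref{eq:ultra}). Sum (\ref{eq:square}) over the points $z$ with $c(z)<c(g)$, and integrate with respect to $\sigma$. As $\sigma$ is symmetric, we obtain
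\begin{equation}\label{eq:push}
\sum(\kappa-\theta)f^2\leq2\sum\theta f^2+24\,\cE(f).
\end{equation}

Put $R=R_0+12\ell$, and use (\ref{eq:choose}) to find $t\in t_0K$ with $\|tf-f\|^2\leq C\cE(f)$. By (\ref{eq:line}),
$$
\sum_{i=1}^{12}\,\sum_{z\notin A_R}\theta(z)f(t^{-i}z)^2\leq\sum_{z\in\cX}f(z)^2\sum_{i=1}^{12}\sigma\{g\mid c(g)=c(z)+i\ell\}\leq\sum\kappa f^2.
$$
Outside $A_R$ we average (\ref{eq:square}) over $g=t,\ldots,t^{12}$, and on $A_R$ we use Lemma~\ref{lem:shadow}. This gives $\sum\theta f^2\leq\frac16\sum\kappa f^2+C\cE(f)$. Together with (\ref{eq:push}) it yields $\sum\kappa f^2\leq\frac12\sum\kappa f^2+C\cE(f)$. The sum is finite, so the inequality follows. Finally take $f=v_k$.
\end{proof}

\begin{lemma}\label{lem:point}
Let $t\in t_0K$, let $z\notin A_{R_0}$, and let $O=\langle t\rangle z$. Every real function $f$ on $\cX$ satisfies
$$
\sqrt{\kappa(z)}\,f(z)^2\leq4\sum_O\bigl(\kappa f^2+(tf-f)^2\bigr).
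$$
Moreover $\cG(z,z)\leq C/\sqrt{\kappa(z)}$ whenever $\kappa(z)>0$.
\end{lemma}

\begin{proof}
We may assume that $\kappa(z)>0$. Let $m=\lceil\kappa(z)^{-1/2}\rceil\leq2\kappa(z)^{-1/2}$. The points $t^{-i}z$ have distinct heights. So for $0\leq i<m$ the Cauchy--Schwarz inequality gives
$$
f(z)^2\leq2f(t^{-i}z)^2+2m\sum_O(tf-f)^2.
$$
By (\ref{eq:line}) we have $\kappa(t^{-i}z)\geq\kappa(z)$. The average over $i$ of the first term on the right is thus at most $2(m\kappa(z))^{-1}\sum_O\kappa f^2$, and the first claim follows.

For $f\in\ell^2(\cX)$, choose $t$ by (\ref{eq:choose}) and apply Lemma~\ref{lem:hardy}. We get $\sqrt{\kappa(z)}f(z)^2\leq C\cE(f)$, and Lemma~\ref{lem:energy} gives the second claim.
\end{proof}

\begin{prop}\label{prop:depth}
If $u$ is a branching direction, then $D$ is bounded on $\{y\in\cX\mid v(y)\geq\epsilon\}$ for every $\epsilon>0$.
\end{prop}

\begin{proof}
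Choose $\eta>0$ with $\eta(1+4v(o))<\epsilon$, and let $Z=\{z\mid v(z)\geq\eta\}$. By Lemma~\ref{lem:shadow} the set $Z\cap A_{R_0}$ is finite. We claim that
\begin{equation}\label{eq:ties}
\sum_{z\in Z\setminus A_{R_0}}\theta(z)\,\cG(z,z)<\infty,
\end{equation}
where terms with $\theta(z)=0$ are omitted, here and below.

Fix $t\in\Gamma\cap t_0K$. Let $O$ be a $\langle t\rangle$-orbit which meets $Z\setminus A_{R_0}$. By (\ref{eq:line}) the points of intersection can be listed as $z_1,z_2,\ldots$ with $c(z_j)$ strictly increasing. Put $\kappa_j=\kappa(z_j)$, with $\kappa_j=0$ beyond the end of a finite list. Then $\theta(z_j)\leq\kappa_j-\kappa_{j+1}$. By Lemma~\ref{lem:point},
$$
\sum_j\frac{\theta(z_j)}{\sqrt{\kappa_j}}\leq2\sum_j\bigl(\sqrt{\kappa_j}-\sqrt{\kappa_{j+1}}\,\bigr)\leq2\sqrt{\kappa_1}\leq\frac8{\eta^2}\sum_O\bigl(\kappa v^2+(tv-v)^2\bigr).
$$
The right hand side is summable over all orbits, by Lemma~\ref{lem:hardy} and because $t\in\Gamma$. The bound on $\cG(z,z)$ in Lemma~\ref{lem:point} now gives (\ref{eq:ties}).

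Choose a finite set $F\subseteq\cX$ containing $o$ such that $\sum_{Z\setminus F}\theta(z)\cG(z,z)\leq\eta$. Suppose that $D(y)>\max_FD$, and run the chain $Y_n=X_n^{-1}y$. Call the $n$th step a \textit{tie} if $c(\xi_n)=c(Y_{n-1})$. Let $\tau$ be the first $n\geq0$ such that $Y_n\notin Z$ or the $n$th step is a tie. For $n<\tau$ we have $D(Y_n)\geq D(y)$ by (\ref{eq:depth}), and so $Y_n\in Z\setminus F$. In particular $Y_n\neq o$. Since $\mu\leq4\sigma$, the probability that a tie is ever made from a point of $Z\setminus F$ is at most $\sum_{Z\setminus F}4\theta(z)\cG(y,z)\leq4\eta$. Therefore
$$
v(y)=\mathbb{E}\bigl[v(Y_\tau)\,;\,\tau<\infty\bigr]\leq\eta+4\eta\,v(o)<\epsilon.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(2)}\,$\Rightarrow$\,{\rm(1)}]
Let $\mu$ be of type II. By Lemma~\ref{lem:large} all discrete quotients of $G$ are small. Let $N=G^*$ be as in Lemma~\ref{lem:star}, let $d\leq2$ be the rank of $Q=G/N$, and choose $K\subseteq N$. If $d=0$ then $Q$ is trivial. If $d=1$ then $Q$ is $\ZZ$ or the infinite dihedral group. Let $G_1$ be the preimage of a normal subgroup $\ZZ^d$ of finite index in $Q$, with $G_1=G$ if $Q=\ZZ$. Let $\chi:G_1\to\ZZ^d$ be the quotient map.

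\smallskip\noindent\textit{Case 1: $N$ is not compactly generated.} Then $d\geq1$. We work on $G_1$ with the measure $\mu_1$ of Lemma~\ref{lem:induce}. There are $\epsilon>0$ and $y_n\to\infty$ with $v(y_n)\geq2\epsilon$. By Lemma~\ref{lem:BNS} there is a branching direction $u$. Lemma~\ref{lem:shadow} gives $c(y_n)\to\infty$, and Proposition~\ref{prop:depth} gives a bound $D(y_n)\leq D_0$. Thus $b(y_n)\to+\infty$. As this applies to every branching direction, $-u$ is not branching.

Let $F$ be a finite subset of $\{\gamma\in\Gamma\mid|b(\gamma)|\leq1\}$. For large $n$ we have $v\geq\epsilon$ on $Fy_n$, by (\ref{eq:slow}). For large $n$ and all $\gamma,\gamma'\in F$ we also have
$$
\rho(\gamma y_n,\gamma'y_n)\leq\max\bigl\{b(\gamma)+c(y_n),\ \rho(\gamma,\gamma'),\ b(\gamma')+c(y_n)\bigr\}\leq c(y_n)+1.
$$
Hence $g^{-1}Fy_n\subseteq A_{D_0+2}$ whenever $gK\in Fy_n$. By Lemmas~\ref{lem:shadow} and~\ref{lem:count} there is $M$, independent of $F$, with $|Fy_n|\leq M$ for large $n$. If $d=2$, then infinitely many $w\in\ZZ^2=\chi(\Gamma)$ satisfy $|\langle u,w\rangle|\leq1$, which contradicts this bound. So $d=1$, and we may assume that $b=\chi$. By Lemma~\ref{lem:elliptic}, every compactly generated open subgroup of $N$ is compact.

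Choose $t$ with $\chi(t)=1$, and let $\Omega'=\{st^{-\chi(s)}\mid s\in\Omega\}$. This is a compact subset of $N$ containing $K$. Since $-u$ is not branching, there is an integer $r\geq0$ such that each element of $N$ is joined to $e$ by a path on which $\chi\geq-r$. Write the vertices of such a path as $n_it^{k_i}$ with $n_i\in N$. Then $n_i^{-1}n_{i+1}\in t^{k_i}\Omega't^{-k_i}$. Thus $N$ is the union of the compact open subgroups
$$
B_m=\langle t^k\Omega't^{-k}\mid-r\leq k\leq m\rangle,\qquad m\geq0.
$$
One of these, say $B$, contains the compact set $t^{-r-1}\Omega't^{r+1}$. Then $t^{-1}Bt\subseteq B$ and $N=\bigcup_{k\geq0}t^kBt^{-k}$, so $G_1$ is ascending.

As $N$ is not compact, $G_1$ is not unimodular. So the modular function of $G$ is non-trivial. It is trivial on $N$, which is a union of compact subgroups. Therefore $Q$ is not dihedral, and $G=G_1$.

\smallskip\noindent\textit{Case 2: $N$ is compactly generated and not compact.} Suppose that $N$ is amenable and that all its discrete quotients are small. By uniqueness, $N^*$ is normal in $G$. The discrete quotient $G/N^*$ has rank at most $d$, and so $N/N^*$ is finite. Thus all discrete quotients of $N$ are finite, contrary to $(*)$.

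Hence Lemma~\ref{lem:large} applies to $N$, and $v$ tends to $0$ at infinity on $A=N/K$. Choose $y_n\to\infty$ with $v(y_n)\geq2\epsilon>0$, and let $F\subseteq\Gamma\cap N$ be finite. By (\ref{eq:slow}) and normality of $N$, Lemma~\ref{lem:count} applies to $E=Fy_n$ for large $n$. Lemma~\ref{lem:elliptic} then shows that $N$ is compact. So this case does not occur.

\smallskip\noindent\textit{Case 3: $N$ is compact.} If $Q=\ZZ$ then $G$ is ascending, with $B=N$. We exclude the other possibilities. The image of $\mu$ on $Q$ is of type II, so we may assume that $G=Q$. Transience gives $d\neq0$. For an adapted transient walk on $\ZZ^2$ the Green function tends to $0$ at infinity, and on $\ZZ$ it tends to $0$ along at least one end \cite[\S24]{spitzer}. By Lemma~\ref{lem:induce} this excludes $d=2$. If $G$ is dihedral, it gives a generator $t$ of $G_1$ such that $v(t^{-k})\to0$ and $v(t^k)\not\to0$ as $k\to+\infty$. There is $s\notin G_1$ with $\mu(s)>0$, and by (\ref{eq:slow})
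$$
v(t^{-k})=v(st^ks)\geq\mu(s)\,v(st^k)=\mu(s)\,v(t^k)+o(1).
$$
This is a contradiction.
\end{proof}

\section{Applications and a counterexample}\label{sect:applications}

We first verify $(*)$ for the standard classes of totally disconnected groups. We then show that compact generation cannot be dropped from Theorem~\ref{thm:main}, even for groups acting on a tree.

\subsection{Groups acting on affine buildings}

\begin{cor}\label{cor:buildings}
Let $G$ be compactly generated, and suppose that one of the following holds.
\begin{enumerate}
\item No quotient of a closed subgroup of $G$ is non-discrete, compactly generated, topologically simple and amenable.
\item $G$ is elementary in the sense of Wesolek \cite{wesolek}.
\item $G$ is a closed subgroup of a totally disconnected locally compact group which acts continuously, properly and cocompactly by isometries on a proper $\mathrm{CAT}(0)$ space.
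\end{enumerate}
Then $G$ is of type II if and only if it is ascending. In particular, if $G$ is unimodular and is not a compact extension of $\ZZ$, then every adapted transient measure on $G$ is of type I.
\end{cor}

The third case includes closed groups of automorphisms of Bruhat--Tits buildings, and closed subgroups of $GL_n$ over non-archimedean local fields.

\begin{proof}
Let $H$ be an amenable, compactly generated, non-compact open subgroup of $G$. We show that it has an infinite discrete quotient. If it has none, then by Caprace and Monod \cite[Theorem~A]{CM} some closed cocompact normal subgroup of $H$ has a non-discrete topologically simple quotient. That quotient is compactly generated and amenable, which settles the first case. The second case is contained in the first. Indeed, closed subgroups and quotients of elementary groups are elementary, and compactly generated topologically simple elementary groups are discrete \cite{wesolek}.

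In the third case, let $L$ be the largest closed normal subgroup of $H$ in which all compact subsets lie in compact subgroups. By Caprace \cite[Theorem~1.1]{caprace} the group $H/L$ is virtually Abelian. It therefore has a compact open normal subgroup, which is trivial by maximality of $L$. So $H/L$ is discrete. If it were finite then $L$ would be compactly generated, hence compact, and so would $H$.
\end{proof}

\subsection{A unimodular group of type II}

Let $p$ be a prime, and let $G$ be the group of all isometries of $\QQ_p$, with the compact-open topology. This is the horocyclic group of \cite{CKW}: it consists of the automorphisms of the $(p+1)$-regular tree which fix an end and preserve its horocycles. The stabilisers of the balls $p^{-n}\ZZ_p$ are compact open subgroups, and they exhaust $G$. So $G$ is unimodular, and neither $\RR$ nor $\ZZ$ is a quotient of $G$.

For $k\geq0$ let $V_k=p^{-k^2}\ZZ_p$. Let $H_k$ be the compact group of isometries which are the identity outside $V_k$, and let $m_k$ be its Haar probability measure. For $k\geq1$ let $g_k\in H_k$ be the involution which exchanges $pV_k$ and $p^{-k^2}+pV_k$ by the translations $\pm p^{-k^2}$, and fixes all other points. Note that $V_{k-1}\subseteq pV_k$, and that $g_k\to\infty$ in $G$. Define
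$$
\mu=a\sum_{k\geq1}\left(\frac{\delta_{g_k}}{(2k)!}+\frac{m_k}{(2k+1)!}\right),
$$
where $a$ is the normalising constant. Mixtures of Haar measures are familiar from random walks on locally finite groups \cite{BW}. Here they serve to make the walk adapted and transient.

\begin{thm}\label{thm:example}
The measure $\mu$ is symmetric, adapted and transient, and
$$
\delta_{g_k}*U\to U\quad\textrm{vaguely as $k\to\infty$}.
$$
Thus $G$ is a unimodular group of type II which is not a compact extension of $\RR$ or $\ZZ$.
\end{thm}

\begin{proof}
Symmetry is clear. Each $g\in G$ preserves $V_k$ for all large $k$, and agrees on $V_k$ with an element of $H_k$. So $\bigcup_kH_k$ is dense, and $\mu$ is adapted.

Let $K$ be the stabiliser of $\ZZ_p$, so that $\cX=\QQ_p/\ZZ_p$. For $f\in\ell^2(\cX)$ let $\bar f_k$ be the mean of $f$ over the $p^{k^2}$ points of $V_k/\ZZ_p$. The group $H_k$ is transitive on these points and fixes the others. Hence
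$$
\frac12\int\|gf-f\|^2\,dm_k(g)=\sum_{V_k/\ZZ_p}(f-\bar f_k)^2\geq p^{(k-1)^2}(\bar f_{k-1}-\bar f_k)^2.
$$
Since $\bar f_0=f(o)$ and $\bar f_k\to0$, the Cauchy--Schwarz inequality gives
$$
f(o)^2\leq\frac{\cE(f)}a\sum_{k\geq1}\frac{(2k+1)!}{p^{(k-1)^2}}.
$$
The series converges, so $\mu$ is transient by Lemma~\ref{lem:energy}.

Let $\varphi$ be continuous with compact support, and put $\Phi(g)=\int\varphi(gx)\,dU(x)$. This function is continuous because $U$ is a Radon measure, and it is bounded by (\ref{eq:max}). We must show that $\Phi(g_k)\to\Phi(e)$.

Generate each step by first choosing a label $j\geq2$ with probability $a/j!$, and then sampling from the corresponding summand of $\mu$. Let $\tau$ be the first time at which the label is at least $2k$. For $n<\tau$ we have $X_n\in H_{k-1}$, so $g_kX_n$ moves $0$ by the distance $p^{k^2}$. For large $k$ it follows that $\varphi(g_kX_n)=0$ for all $n<\tau$, and hence
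$$
\Phi(g_k)=\mathbb{E}\bigl[\Phi(g_kX_\tau)\bigr].
$$
The label at time $\tau$ equals $2k$ with probability $\bigl((2k)!\sum_{j\geq2k}1/j!\bigr)^{-1}$, which tends to $1$. On this event $g_kX_\tau\in g_kH_{k-1}g_k$. That group is supported on $g_kV_{k-1}$, so it fixes $pV_k$ pointwise. It therefore lies in any given neighbourhood of $e$ once $k$ is large. Thus $g_kX_\tau\to e$ in probability, and $\Phi(g_k)\to\Phi(e)$.
\end{proof}

\end{document}
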